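\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\loc}{\lambda^{\rm loc}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\begin{document}
\title[Critical frequency and joint asymptotics]{Critical frequency and joint asymptotics of the principal spectrum point for time-periodic cooperative systems with nonlocal dispersal}
\author{Claude}
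\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the principal spectrum point of a time-periodic cooperative system with weak nonlocal dispersal depends on the dispersal rate, the dispersal range and the frequency when all three vary together. The kernels are arbitrary radially nonincreasing functions, and no principal eigenfunction is assumed to exist. We first locate a critical frequency, given by an exponential Orlicz norm of the jump length, at which the population ceases to follow the most favorable location. We then classify the limits at this frequency, completely so in convex domains. Each is the critical value of a Hamilton--Jacobi inequality with a gradient constraint and a nonlocal jump constraint. Finally, for kernels $k$ of finite variance, range $\sigma$ and rate $\sigma^{-m}$ with $0\le m\le2$, we prove that local diffusion approximates the principal spectrum point uniformly in the frequency, in every environment, if and only if $m>0$ and $R^{m/2-1}\log k(R)\to-\infty$. Otherwise the diffusion model can predict extinction for a population that grows.
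\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the combined effect of dispersal and frequency on the principal spectrum point $s(L)$ of the operator $L=(L_1,\dots,L_l)$ given on $\bar\Omega\times\R$ by
\begin{equation}\label{op}
L_i[u]=-\tau\partial_tu_i+\sum_{j=1}^l d_{ij}(x,t)\int_\Omega J_j(x-y)u_j(y,t)\,dy-d_{ii}(x,t)\omega_i(x)u_i+\sum_{j=1}^la_{ij}(x,t)u_j .
\end{equation}
The habitat $\Omega\subset\R^N$ is a bounded connected open set with $C^\infty$ boundary, and $\tau>0$ is the frequency. We take $\omega_i=\int_{\R^N}J_i$ (Dirichlet condition) or $\omega_i(x)=\int_\Omega J_i(x-y)\,dy$ (Neumann condition). The matrices $A=(a_{ij})$, $D=(d_{ij})$ and the kernels $J=(J_1,\dots,J_l)$ satisfy the following standing hypotheses.
\begin{itemize}[leftmargin=1.1cm]
\item[(H1)] $A$ and $D$ are continuous on $\bar\Omega\times\R$ and $1$-periodic in $t$, with $d_{ij}\ge0$, $d_{ii}>0$, and $a_{ij}\ge0$ for $i\ne j$. Each $d_{ii}$ is Lipschitz in $x$, uniformly in $t$.
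\item[(H2)] The growth matrix $G=(g_{ij})=A+D-\diag(d_{11},\dots,d_{ll})$ is irreducible at every point.
\item[(H3)] Each $J_j\ge0$ is continuous, integrable, radial and radially nonincreasing, and $J_j(0)>0$. If $D$ is not diagonal, then $\int_{\R^N}J_j=1$ for all $j$.
\end{itemize}
The system is weakly coupled if $D$ is diagonal and strongly coupled otherwise. We fix $\Omega,A,D$ and regard $\tau$ and $J$ as the parameters. Thus $J$ carries the rate, the range and the shape of dispersal. The standard example is
\begin{equation}\label{scal}
J_j=\sigma^{-m}k_{j,\sigma},\qquad k_{j,\sigma}(z)=\sigma^{-N}k_j(z/\sigma),\qquad \int_{\R^N}k_j=1,
\end{equation}
with dispersal range $\sigma$ and cost parameter $m$, as in Hutson et al.\ \cite{HMMV}.

\subsection{Background and main contributions}

The sign of $s(L)$ decides whether a small population grows or decays, although $s(L)$ need not be an eigenvalue. Criteria for it to be one were given by Coville \cite{Co} and Rawal and Shen \cite{RS} for scalar equations, and by Bao and Shen \cite{BS} and Feng et al.\ \cite{FLRX} for weakly coupled systems. In the scalar case, the dependence on the rate, the range and the frequency was analyzed by Shen and Vo \cite{SV} and Su et al.\ \cite{SLLY}. Convergence to the eigenvalue of local diffusion, for $m=2$ and $\sigma\to0$, is due to Shen and Xie \cite{SX} and Berestycki, Coville and Vo \cite{BCV}.

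Our starting point is the work of Wu, Li, Sun and Vo \cite{WLSV}, who developed this theory for weakly and strongly coupled systems. Their small-rate and small-range limits are taken at fixed $\tau$, the latter for compactly supported kernels. Their low-frequency limit is taken with nonvanishing dispersal. These operations do not commute. Writing $s(G)$ for the Perron root of $G$, the two orders lead to
\begin{equation}\label{Lpm}
\Lambda^-=\max_{x\in\bar\Omega}\int_0^1s(G(x,t))\,dt\qquad\text{and}\qquad \Lambda^+=\int_0^1\max_{x\in\bar\Omega}s(G(x,t))\,dt .
\end{equation}
The first is the growth rate of a population that stays at the best site. The second is that of a population that follows the best site through the seasons. If $\Lambda^-<0<\Lambda^+$, the one-parameter limits therefore cannot decide persistence. This is the setting of dispersal-induced growth \cite{Ka}; in a two-patch model, Bena\"im et al.\ \cite{BLSS} found a threshold dispersal rate that is exponentially small in the period.

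For local diffusion the transition from $\Lambda^+$ to $\Lambda^-$ is understood. Liu and Lou \cite{LL} proved that it takes place when $\tau$ is comparable to the square root of the diffusion rate, and that it is described by a time-periodic Hamilton--Jacobi equation. Liu \cite{Liu} extended this to symmetric cooperative systems, with a Perron root as Hamiltonian. These are the results closest to ours. For time-independent nonlocal operators, Hamilton--Jacobi limits were obtained by Piatnitski and Rybalko \cite{PR} and by Vo and Xin \cite{VX}. We know of no corresponding description of the joint range--frequency limit of \eqref{op}. It turns out that the picture of \cite{LL,Liu} is only one of several that occur. Our contributions are the following.

\textbf{(i)} We give an explicit critical frequency $\tau_*(J)$ that locates the transition uniformly over all weak dispersal kernels in (H3). It can be far larger than the square root of the diffusion rate, even if all moments are finite.

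\textbf{(ii)} We classify the limits of $s(L)$ in the transition. They are determined by three characteristics of the kernels, and they are the values of an optimal migration problem that allows both continuous motion and jumps.

\textbf{(iii)} We show that, in convex domains, each level between $\Lambda^-$ and $\Lambda^+$ is crossed at an asymptotically unique low frequency. The symmetry of the coupling, required for monotonicity in $\tau$ in \cite{Liu,WLSV}, is not needed.

\textbf{(iv)} We find a necessary and sufficient condition for local diffusion to approximate nonlocal dispersal uniformly in the frequency.

The proofs use only positive supersolutions. We mollify their logarithms, which preserves the differential inequality by convexity, and we bound their oscillation in $L^1$ by $C/\tau_*$ for every kernel. Several ingredients have precedents. Averaging logarithms goes back to \cite{HSV}, and the energy estimate is a version of the logarithmic lemma for nonlocal equations \cite{DKP}. The oscillation bound is in the spirit of nonlocal Poincar\'e inequalities \cite{Po}, and the inf--max form of a critical value comes from \cite{CIPP}. Gradient constraints produced by exponential tails appear in \cite{BC,Je}, and jump costs produced by stretched exponential tails are known in large deviation theory \cite{BBRZ}. The tail condition in (iv) is a spectral counterpart of the condition for moderate deviations in \cite{EL}.

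\subsection{Notations and basic definitions}

\begin{itemize}[leftmargin=0.7cm]
\item Periodic means $1$-periodic in $t$. We write $\mathcal X_1$ for the continuous periodic maps $\bar\Omega\times\R\to\R^l$ with continuous $t$-derivative, and $\mathcal X_1^{++}$ for those with all components positive. The number $s(L)$ is the spectral bound of $L$, with domain $\mathcal X_1$, in the space of continuous periodic maps.
\item $\lambda_G(x;\tau)$ is the principal eigenvalue of the periodic problem $-\tau\xi'+G(x,t)\xi=\lambda\xi$.
\item $B_r=B_r(0)$, $\nu$ is the outer normal, and $\Omega_\eta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\eta\}$. We write $J_j(r)$ for the value of $J_j$ on $|z|=r$, and $\delta_zw(x,t)=w(x+z,t)-w(x,t)$.
\item The strength of dispersal is $\mu=\mu(J)=\sum_j\int_{\R^N}J_j(z)\min\{|z|^2,1\}\,dz$. Weak dispersal means $\mu\to0$. This covers vanishing rates with any range, and \eqref{scal} with $\sigma\to0$, $m<2$ and finite variance.
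\end{itemize}

\begin{definition}
For $r,a>0$ let
\[
E_r(a)=\sum_{j=1}^l\int_{B_r}J_j(z)\big[\cosh(a|z|)-1\big]dz .
\]
The \emph{critical frequency} $\tau_*=\tau_*(J)$ is the unique positive solution of $E_1(1/\tau_*)=1$.
\end{definition}

Since $1\le\mu\,[\cosh(1/\tau_*)-1]$, we have $\tau_*\to0$ as $\mu\to0$.

\begin{definition}
Let $\tau_n\to0$ and $\mu(J^n)\to0$, and put
\[
h_j^{n,r}(p)=\int_{B_r}J_j^n(z)\big[\cosh(pz_1/\tau_n)-1\big]dz,\qquad p\ge0 .
\]
Let $\kappa\in[0,\infty]$, $\I=[0,\kappa)\cup\{0\}$ and $h:\I\to[0,\infty)^l$. Let $c:(0,\infty)\to[0,\infty]$ be nondecreasing and left continuous. The sequence $(\tau_n,J^n)$ has \emph{characteristics} $(h,\kappa,c)$ if
\begin{itemize}[leftmargin=1.1cm]
\item[(C1)] $\lim_{r\to0}\limsup_n|h_j^{n,r}(p)-h_j(p)|=0$ for all $p\in\I$ and all $j$;
\item[(C2)] $\sum_jh_j^{n,r}(p)\to\infty$ for all $p>\kappa$ and $r>0$;
\item[(C3)] $-\tau_n\log\max_jJ_j^n(r)\to c(r)$ at every continuity point $r$ of $c$.
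\end{itemize}
\end{definition}

\begin{definition}
A smooth periodic function $\phi$ on $\bar\Omega\times\R$ is \emph{admissible} for $(h,\kappa,c)$ if $|\nabla\phi|\in\I$ everywhere and
\begin{equation}\label{jump}
|\phi(x,t)-\phi(y,t)|\le c(|x-y|)\qquad\text{for all }x\ne y\text{ and all }t .
\end{equation}
The Hamiltonian and the \emph{critical value} are
\[
H(x,t,p)=s\big(G(x,t)+D(x,t)\diag h(p)\big),\qquad
\Lambda=\inf_{\phi\text{ admissible}}\ \max_{\bar\Omega\times\R}\big\{-\phi_t+H(x,t,|\nabla\phi|)\big\}.
\]
\end{definition}

An \emph{itinerary} $\gamma$ is a finite succession of motions at constant velocity inside $\Omega$ and of instantaneous jumps between points of $\Omega$. It is \emph{closed} if it ends where it starts and its duration $T(\gamma)$ is a positive integer. Its payoff is
\[
\mathcal A(\gamma)=\int P(\gamma(t),t,\gamma'(t))\,dt-\sum_{\text{jumps}}c(\text{length}),\qquad P(x,t,v)=\inf_{p\in\I}\{H(x,t,p)-p|v|\}.
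\]

\subsection{Main results}

Hypotheses (H1)--(H3) are always in force. The first three theorems hold for both boundary conditions and both types of coupling.

\begin{theorem}[\textbf{The critical frequency}]\label{T1}
For every $\eps>0$ there is $\delta>0$, depending only on $\eps,\Omega,A,D$, such that the following hold whenever $\mu(J)\le\delta$.
\begin{itemize}[leftmargin=0.9cm]
\item[(i)] If $\tau\le\delta\tau_*$, then $|s(L)-\Lambda^+|\le\eps$.
\item[(ii)] If $\tau\ge\tau_*/\delta$, then $|s(L)-\max_{\bar\Omega}\lambda_G(\cdot;\tau)|\le\eps$. If also $\tau\le\delta$, then $|s(L)-\Lambda^-|\le\eps$.
\end{itemize}
\end{theorem}

To describe the transition itself we use the following condition.
\begin{itemize}[leftmargin=1.1cm]
\item[(R)] Either $\Omega$ is convex, or there is $q\ge0$ such that $c(\alpha r)\le\alpha^qc(r)$ for all $\alpha\ge1$ and $r>0$.
\end{itemize}

\begin{theorem}[\textbf{Classification of the joint limits}]\label{T2}
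Every sequence $(\tau_n,J^n)$ with $\tau_n\to0$ and $\mu(J^n)\to0$ has a subsequence that possesses characteristics. If a sequence has characteristics $(h,\kappa,c)$ and {\rm(R)} holds, then the corresponding operators $L^n$ satisfy
\[
\lim_{n\to\infty}s(L^n)=\Lambda=\sup_{\gamma\text{ closed}}\frac{\mathcal A(\gamma)}{T(\gamma)} .
\]
\end{theorem}

In a convex domain this lists every limit point. In a general domain it covers all the standard kernels of Section \ref{S41}, from compactly supported to algebraic ones.

\begin{theorem}[\textbf{Sharp threshold in the frequency}]\label{T3}
Let $\Omega$ be convex, let $\Lambda^-<\ell<\Lambda^+$, and set $\tau_\ell(J)=\inf\{\tau>0:s(L)\le\ell\}$. There are $C,\bar\tau>0$ such that, for every $\eps>0$ and all $J$ with $\mu(J)$ small enough,
\[
\tau_*/C\le\tau_\ell\le C\tau_*\qquad\text{and}\qquad s(L)<\ell\ \text{ for }\ (1+\eps)\tau_\ell\le\tau\le\bar\tau .
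\]
\end{theorem}

For the last theorem let $D$ be diagonal and H\"older continuous, and impose the Dirichlet condition. Let $J$ be given by \eqref{scal} with $b_j:=\frac1{2N}\int_{\R^N} k_j(z)|z|^2dz<\infty$. The diffusion approximation of $L$ is
\[
-\tau\partial_t+\sigma^{2-m}\diag(b_id_{ii}(x,t))\Delta+A(x,t),
\]
and $\loc(\tau,\sigma)$ denotes its periodic principal eigenvalue with zero boundary values.

\begin{theorem}[\textbf{Validity of the diffusion approximation}]\label{T4}
Let $0\le m\le2$. The following are equivalent.
\begin{itemize}[leftmargin=0.9cm]
\item[(a)] For every H\"older continuous $A$ satisfying {\rm(H1)} and {\rm(H2)},
\[
\lim_{\sigma\to0}\ \sup_{\tau>0}\,|s(L)-\loc(\tau,\sigma)|=0 .
\]
\item[(b)] $m>0$, and $R^{m/2-1}\log k_j(R)\to-\infty$ as $R\to\infty$ for every $j$.
\end{itemize}
If {\rm(b)} fails, then for every $K>0$ there are a smooth $A$ and sequences $\sigma_n,\tau_n\to0$ along which $\loc\le-K$ and $s(L)\ge K$.
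\end{theorem}

\begin{remark}
For $m=2$, condition (b) holds automatically. For $m<2$, the limit at each fixed $\tau$ is $\max\lambda_G(\cdot;\tau)$ for both operators, whatever the tails are, so the failure of the approximation cannot be seen one frequency at a time. Unlike \cite{WLSV}, we require time-independent, radially nonincreasing kernels. We also leave open the identification of the limit in a nonconvex domain when $c$ violates (R).
\end{remark}

\section{Principal spectral theory}

Adding a multiple of the identity to $A$ shifts all growth rates equally, so we may assume $g_{ii}\ge1$. Constants $C$ do not depend on $\tau$ or $J$. We often omit the index $n$.

\subsection{Properties of the principal spectrum point}

\begin{lemma}\label{CW}
We have $s(L)=\inf\{\lambda:L[u]\le\lambda u\text{ for some }u\in\mathcal X_1^{++}\}$. Moreover, if $L[u]\ge\lambda u$ for some $u\in\mathcal X_1$ with a component that is positive somewhere, then $s(L)\ge\lambda$.
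\end{lemma}

\begin{proof}
By \cite[Lemma 2.8, Proposition 2.10]{WLSV}, the evolution operator $V$ of $L[u]=0$ is positive, $e^{s(L)/\tau}$ is the spectral radius of $V(1,0)$, and $(\lambda-L)^{-1}$ is positive for $\lambda>s(L)$. For such $\lambda$, the function $u=(\lambda-L)^{-1}\mathbf 1\ge0$ satisfies $\tau\partial_tu_i\ge1$ wherever $u_i=0$, so it is positive. Conversely, $L[u]\le\lambda u$ with $u\in\mathcal X_1^{++}$ gives $V(1,0)u(\cdot,0)\le e^{\lambda/\tau}u(\cdot,0)$, whence $s(L)\le\lambda$. Finally, $L[u]\ge\lambda u$ with $\lambda>s(L)$ forces $u\le0$.
\end{proof}

In particular $s(L)\le C$, as $u=\mathbf 1$ shows. For $u_j=e^{w_j}$ and either boundary condition, (H3) gives
\begin{equation}\label{upper}
\frac{L_i[u]}{u_i}\le-\tau\partial_tw_i+\sum_j(g_{ij}+d_{ij}q_j)e^{w_j-w_i},\qquad q_j=\int_\Omega J_j(x-y)\big(e^{w_j(y,t)-w_j(x,t)}-1\big)dy .
\end{equation}
By (H2) and compactness there is $g_0>0$ such that
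\begin{equation}\label{cut}
\sum_{i\notin S,\,j\in S}g_{ij}(x,t)\ge g_0\qquad\text{for all }(x,t)\text{ and }\emptyset\ne S\subsetneq\{1,\dots,l\}.
\end{equation}

\begin{lemma}\label{Floq}
Let $\xi$ be the positive eigenfunction for $\lambda_G(x;\tau)$ with $\xi_1(0)=1$.
\begin{itemize}[leftmargin=0.9cm]
\item[(i)] $\xi_j\le C\xi_i$ and $|\log\xi_i|\le C(1+1/\tau)$, with $C$ independent of $x$ and $\tau$.
\item[(ii)] If $M(t)$ is continuous, periodic and cooperative, and $-\tau v'+Mv\le\lambda v$ for a positive periodic $v$, then $\lambda\ge\lambda_G(x;\tau)-C\|M-G(x,\cdot)\|_\infty$.
\item[(iii)] $\lambda_G(x;\tau)\to\int_0^1s(G(x,t))\,dt$ as $\tau\to0$, uniformly in $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Nonnegative solutions of $y'(t)=G(x,t_0+\tau t)y(t)$ are nondecreasing. If $y_j(t)\ge\alpha$ for $j\in S$, then \eqref{cut} gives $y_i(t+1)\ge g_0\alpha/l$ for some $i\notin S$. Hence all entries of the fundamental matrix at time $l$ lie between two fixed positive constants. As $t_0$ is arbitrary, $\xi_j\le C\xi_i$. The equation then gives $|(\log\xi_i)'|\le C/\tau$, which proves (i). By (i), $-\tau\xi'+M\xi\ge(\lambda_G-C\|M-G(x,\cdot)\|_\infty)\xi$, and (ii) follows by comparison. For (iii), compare from both sides with $e^{\phi/\tau}v$, where $\phi_t=s(G)-\int_0^1s(G)\,dt$ and $v$ is a smooth uniform approximation of the Perron vector of $G$.
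\end{proof}

\subsection{Estimates for the kernels and the domain}

We write $\Theta(\xi)=e^\xi-1-\xi\ge0$, and we use repeatedly that $\cosh(\theta\xi)-1\le\theta^2(\cosh\xi-1)$ for $0\le\theta\le1$.

\begin{lemma}\label{Escale}
For every $r>0$ there is $C_r\ge1$ such that $E_r(a)\le(C_ra\tau_*)^2$ if $a\tau_*\le1/C_r$, and $E_r(a)\ge(a\tau_*/C_r)^2$ if $a\tau_*\ge C_r$.
\end{lemma}

\begin{proof}
For $\alpha\ge1$ we have $J_j(\alpha z)\le J_j(z)$, and so
\[
E_r(a)\le E_{\alpha r}(a)\le\alpha^NE_r(\alpha a)\le E_r(\alpha^{1+N/2}a).
\]
With $C_r=\max\{r,1/r\}^{1+N/2}$ this gives $E_r(1/(C_r\tau_*))\le1\le E_r(C_r/\tau_*)$. Now use $E_r(\theta a)\le\theta^2E_r(a)$.
\end{proof}

\begin{lemma}\label{sphere}
There is $C_N$ such that $\sum_jh_j^{n,r}(p)\ge E_r(p/(C_N\tau))$ and such that, if $|f(z)-\mathbf p\cdot z|\le\eps|z|$ on $B_r$ with $\mathbf p\in\R^N$ and $\eps>0$, then
\[
h_j^{n,r}\big((|\mathbf p|-C_N\eps)_+\big)\le\int_{B_r}J_j\,\Theta(f/\tau)\,dz\le h_j^{n,r}(|\mathbf p|+C_N\eps).
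\]
\end{lemma}

\begin{proof}
We argue on each sphere, and after scaling on the unit sphere with $\tau=1$. Let $\langle\cdot\rangle$ be the spherical mean, $S(a)=\langle\Theta(az_1)\rangle=\langle\cosh(az_1)-1\rangle$, and $1/C_N=\langle(z_1)_+\rangle$. Jensen's inequality gives $S(a)\ge\Theta(a/C_N)\ge\cosh(a/C_N)-1$, which is the first claim. Note also that $\Theta(\xi)\le\Theta(|\xi|)$.

Let $a=|\mathbf p|+C_N\eps$ and $\theta=|\mathbf p|/a$. Then $f=\theta\,\mathbf p'\cdot z+(1-\theta)f_1$ with $|\mathbf p'|=a$ and $|f_1|\le a/C_N$. By convexity, $\langle\Theta(f)\rangle\le S(a)$.

Next let $a=|\mathbf p|-C_N\eps>0$ and $\theta=a/|\mathbf p|$. Then $\theta\,\mathbf p\cdot z=\theta f+(1-\theta)f_2$ with $|f_2|\le a/C_N$. Hence $S(a)\le\theta\langle\Theta(f)\rangle+(1-\theta)S(a)$, which is the lower bound.
\end{proof}

\begin{lemma}\label{Neu}
If $f\in C^2(\bar\Omega)$ and $\partial_\nu f=0$, then for all $x\in\bar\Omega$ and $r>0$,
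\[
\Big|\int_{\Omega\cap B_r(x)}J_j(x-y)(f(y)-f(x))\,dy\Big|\le C\|\nabla f\|_{C^1}\int_{B_r}J_j(z)|z|^2dz .
\]
\end{lemma}

\begin{proof}
The function $J_j1_{B_r}$ is a superposition of indicators of balls $B_\rho$, so it suffices to treat these. Only small $\rho$ needs an argument. By Taylor's formula we must show that $\nabla f(x)\cdot\int_{\Omega\cap B_\rho(x)}(y-x)\,dy=O(\rho^{N+2})$ when $\|\nabla f\|_{C^1}=1$. The integral vanishes unless the boundary point $\bar x$ nearest to $x$ is within distance $\rho$. In that case, replacing $\Omega$ by the tangent half-space at $\bar x$ changes the region by a set of measure $O(\rho^{N+1})$. The new integral is parallel to $\nu(\bar x)$ and of size $O(\rho^{N+1})$, while $\nabla f(x)\cdot\nu(\bar x)=O(\rho)$.
\end{proof}

\begin{lemma}\label{retr}
For small $\eta>0$ there is a smooth map $R_\eta:\bar\Omega\to\Omega_{3\eta}$ with $|R_\eta x-x|\le4\eta$ and $\partial_\nu R_\eta=0$. It is $\Gamma_\eta$-Lipschitz, where $1\le\Gamma_\eta\to1$ as $\eta\to0$, and $\Gamma_\eta=1$ if $\Omega$ is convex.
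\end{lemma}

\begin{proof}
Let $\mathsf d$ be the distance to $\partial\Omega$ and $\pi_\rho(x)=x+(\rho-\mathsf d(x))_+\nabla\mathsf d(x)$. Let $R_\eta$ be the average of $\pi_\rho$ against a smooth probability density supported in $3\eta<\rho<4\eta$. It is smooth, it is constant along normals near $\partial\Omega$, and its differential has norm at most $1+C\eta$. Points at distance less than $\sqrt\eta$ are joined in $\bar\Omega$ by a curve of length $(1+o(1))|x-y|$. For other pairs, $|R_\eta x-R_\eta y|\le(1+8\sqrt\eta)|x-y|$. If $\Omega$ is convex, then $\pi_\rho$ is the metric projection onto the convex set $\{\mathsf d\ge\rho\}$, which is $1$-Lipschitz.
\end{proof}

By composition with $R_\eta$, every continuous periodic function is a uniform limit of smooth periodic functions with zero normal derivative. In the same way there are arbitrarily fine smooth partitions of unity with zero normal derivative.

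\subsection{Estimates for positive supersolutions}

In this subsection $\mu(J^n)\to0$, the $\tau_n>0$ are arbitrary, and $u=u^n\in\mathcal X_1^{++}$ satisfies $L^n[u]\le\lambda_nu$ with $\lambda_n\le C$. For either boundary condition, $w_i=\log u_i$ satisfies
\begin{multline}\label{log}
-\tau\partial_tw_i+d_{ii}\Big[\int_\Omega J_i(x-y)e^{w_i(y)-w_i(x)}dy-\|J_i\|_{L^1}\Big]\\
+\sum_{j\ne i}d_{ij}\int_\Omega J_j(x-y)e^{w_j(y)-w_i(x)}dy+\sum_ja_{ij}e^{w_j-w_i}\le\lambda_n .
\end{multline}
We fix a nonzero $\chi_0\in C_c^\infty(\Omega)$ and normalize $u$ by $\int_0^1\!\int_\Omega\chi_0^2w_1=0$.

\begin{proposition}\label{apriori}
For every compact $K\subset\Omega$ there is $C$ such that, for large $n$ and all $i,j$,
\begin{gather}
\int_0^1\!\!\iint_{K\times K}J_j(x-y)\big[\cosh(w_j(y,t)-w_j(x,t))-1\big]\le C,\label{e1}\\
\|w_i-w_j\|_{L^1(K\times(0,1))}\le C,\label{e2}\\
\int_0^1\!\!\iint_{K\times K}|w_j(y,t)-w_j(x,t)|\le\frac C{\tau_*},\qquad \|w_j\|_{L^1(K\times(0,1))}\le\frac C{\tau_*}+\frac C\tau .\label{e3}
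\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We prove \eqref{e1}. Take $0\le\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $K$. Put $f=\chi\sqrt{d_{ii}}$, extended by zero, and $\xi=w_i(y)-w_i(x)$. By symmetry of $J_i$, the integral of the second term of \eqref{log} against $\chi^2$ equals
\[
\frac12\iint_{\Omega\times\Omega}J_i(x-y)\big(f(x)e^{\xi/2}-f(y)e^{-\xi/2}\big)^2-\frac12\iint_{\R^{2N}}J_i(x-y)(f(x)-f(y))^2 .
\]
The last integral is $O(\mu)$, since $f$ is Lipschitz with compact support. For $a,b\ge0$,
\[
(ae^{\xi/2}-be^{-\xi/2})^2\ge\min\{a,b\}^2(\cosh\xi-1)-(a-b)^2 .
\]
Indeed, by symmetry let $\xi\ge0$, write the bracket as $2a\sinh(\xi/2)+(a-b)e^{-\xi/2}$, and use $(X+Y)^2\ge X^2/2-Y^2$. Integrating \eqref{log} against $\chi^2$ over one period therefore gives \eqref{e1}, and also
\begin{equation}\label{e4}
\int_0^1\!\!\int_K\Big[d_{ij}\int_\Omega J_j(x-y)e^{w_j(y)-w_i(x)}dy+a_{ij}e^{w_j-w_i}\Big]\le C\qquad(i\ne j).
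\end{equation}
The same computation at fixed $t$ with $|\chi_0|$ gives $\tau\frac d{dt}\int\chi_0^2w_1\ge-C$. By periodicity and the normalization,
\begin{equation}\label{e5}
\Big|\int_\Omega\chi_0^2w_1(x,t)\,dx\Big|\le C/\tau\qquad\text{for all }t .
\end{equation}

\textbf{Step 2.} We prove \eqref{e2}. By \eqref{e4}, $a_{ij}(w_j-w_i)_+$ is bounded in $L^1(K\times(0,1))$. If $D$ is not diagonal, fix $0<\rho<\operatorname{dist}(K,\partial\Omega)$. Then $\frac12\le\int_{B_\rho}J_j\le1$ for large $n$. Integrate
\[
(w_j-w_i)_+(x)\le e^{w_j(x+z)-w_i(x)}+\cosh\delta_zw_j(x)
\]
against $d_{ij}J_j(z)$ over $|z|<\rho$, and use \eqref{e4} and \eqref{e1} on a larger compact set. This bounds $d_{ij}(w_j-w_i)_+$ in $L^1$. Finally, applying \eqref{cut} at the largest gap between the values $w_1,\dots,w_l$ gives $\sum_{i\ne j}g_{ij}(w_j-w_i)_+\ge(g_0/l)\max_{i,j}|w_i-w_j|$.

\textbf{Step 3.} We prove \eqref{e3}. Fix a ball $B_{5\rho}(x_0)\Subset\Omega$. For $|z|<\rho$ let $F_j(z)$ be the mean of $|\delta_zw_j|$ over $B_{4\rho}(x_0)\times(0,1)$. By \eqref{e1}, Jensen's inequality and Lemma \ref{Escale},
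\[
\sum_j\int_{B_\rho}J_j(\cosh F_j-1)\,dz\le C<E_\rho(a),\qquad a=C'/\tau_*,
\]
if the constant $C'$ is large. Write $J_j1_{B_\rho}$ as a superposition of indicators of balls. We find $j$ and $r\in(0,\rho]$, both depending on $n$, with $\int_{B_r}\cosh F_j<\int_{B_r}\cosh(a|z|)$. By Jensen's inequality, the mean of $F_j$ on $B_r$ is at most $ar$.

Let $|z_0|\le r$. Averaging $|\delta_{z_0}w_j(x)|\le|\delta_zw_j(x)|+|\delta_{z_0-z}w_j(x+z)|$ over $z\in B_{r/2}(z_0/2)$ gives
\[
\|\delta_{z_0}w_j\|_{L^1(B_{3\rho}(x_0)\times(0,1))}\le Car .
\]
Any $z$ with $|z|\le2\rho$ is a sum of at most $3\rho/r$ equal steps of this kind. Hence $\|\delta_zw_j\|_{L^1(B_\rho(x_0)\times(0,1))}\le Ca$. This is the first bound of \eqref{e3} on $B_\rho(x_0)$ for this $j$, and \eqref{e2} extends it to all components. Finite chains of overlapping balls extend it to every $K$, because $\Omega$ is connected. The second bound follows from the first, \eqref{e2} and \eqref{e5}.
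\end{proof}

Fix a small $\eta>0$ and a smooth probability density $\zeta$ on $\R^{N+1}$ supported in $\{|x|<\eta,\ |t|<\eta\}$. Let $\ul A(x,t)$ and $\ul D(x,t)$ be the entrywise minima of $A$ and $D$ over $|x'-x|\le\eta$, $|t'-t|\le\eta$. Define $\ul G$, $\ul H$ and $\ul P$ from $\ul A,\ul D$ in the same way as $G$, $H$ and $P$ are defined from $A,D$.

\begin{proposition}\label{moll}
Let $W_j=\zeta*w_j$ and $Q_j=\int_{B_\eta}J_j(z)\Theta(\delta_zW_j)\,dz\ge0$. Uniformly on $\Omega_{3\eta}\times\R$,
\begin{equation}\label{main}
-\tau\partial_tW_i+\sum_j(\ul g_{ij}+\ul d_{ij}Q_j)e^{W_j-W_i}\le\lambda_n+o(1).
\end{equation}
If $\tau\le C\tau_*$, then along a subsequence $\tau W_j\to\psi$ and $W_j-W_1\to\log v_j$ with all derivatives on $\overline{\Omega_{2\eta}}\times\R$. Here $\psi$ and $v_j>0$ are smooth and periodic. If $\tau/\tau_*\to0$, then $\psi$ does not depend on $x$.
\end{proposition}

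\begin{proof}
Let $(x,t)\in\Omega_{3\eta}\times\R$, and let $f$ be either $\zeta(x-\cdot,t-\cdot)$ or its product with $d_{jj}$. By symmetrization, the Cauchy--Schwarz inequality and \eqref{e1} on $\overline{\Omega_\eta}$,
\begin{equation}\label{lin}
\iint f\int_{B_\eta}J_j\,\delta_zw_j\,dz=-\frac12\iint\!\!\int_{B_\eta}J_j\,\delta_zf\,\delta_zw_j\,dz=O(\sqrt\mu).
\end{equation}
In \eqref{log}, keep only the jumps with $|z|<\eta$. The bracket is then at least
\[
\int_{B_\eta}J_i\,\Theta(\delta_zw_i)\,dz+\int_{B_\eta}J_i\,\delta_zw_i\,dz-\mu/\eta^2 .
\]
Convolve with $\zeta$. The linear term is $o(1)$ by \eqref{lin}. In the nonnegative convex terms, replace the coefficients by their minima and apply Jensen's inequality. We obtain
\[
-\tau\partial_tW_i+\ul d_{ii}Q_i+\sum_{j\ne i}\ul d_{ij}e^{W_j-W_i}\int_{B_\eta}J_je^{\delta_zW_j}dz+\sum_j\ul a_{ij}e^{W_j-W_i}\le\lambda_n+o(1).
\]
If $D$ is not diagonal, the remaining integral is $1+Q_j+o(1)$ by (H3) and \eqref{lin}. Since $W_j-W_i$ is bounded by \eqref{e2}, we get \eqref{main}.

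If $\tau\le C\tau_*$, then $\tau\to0$, and $\tau w_j$ and $w_j-w_1$ are bounded in $L^1(\Omega_\eta\times(0,1))$. Their mollifications are thus bounded in every $C^k$ norm, which gives the convergence. The last assertion follows from the first bound in \eqref{e3}.
\end{proof}

\subsection{Approximation of the critical value}

\begin{lemma}\label{char}
Every sequence with $\tau_n\to0$ and $\mu(J^n)\to0$ has a subsequence with characteristics. Characteristics have the following properties.
\begin{itemize}[leftmargin=0.9cm]
\item[(i)] $h_j$ is continuous, and $h_j(\theta p)\le\theta^2h_j(p)$ for $\theta\in[0,1]$. The functions $h_j$, $H$ and $\ul H$ are convex and nondecreasing in $p$.
\item[(ii)] If $\tau/\tau_*\to\infty$, then $(h,\kappa,c)=(0,\infty,\infty)$. For these characteristics, $\Lambda=\Lambda^-$.
\item[(iii)] If $\tau/\tau_*$ is bounded away from zero, then $\kappa>0$ and $c(r)\ge r/C$ for $r\le\diam\Omega$. If $\tau/\tau_*\to0$, then $\kappa=0$.
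\end{itemize}
\end{lemma}

\begin{proof}
Helly's theorem gives (C3), and $c\ge0$ because $\mu\to0$ forces $J_j(r)\to0$. By a diagonal argument, $h_j^{n,r}(p)\to h_j^r(p)\in[0,\infty]$ for all rational $p,r$. Let $\kappa$ be the supremum of the rational $p$ such that $\sum_jh_j^r(p)<\infty$ for some $r$. Monotonicity in $p$ and $r$ gives (C2). On a compact subinterval of $[0,\kappa)$, the convex functions $h_j^{n,r}$ are equi-Lipschitz for small $r$ and large $n$. So (C1) holds with $h_j=\lim_{r\downarrow0}h_j^r$.

(i) Convexity, monotonicity and the quadratic bound pass from $h_j^{n,r}$ to $h_j$, and they imply continuity. If $\int J_j=1$, then $1+h_j^{n,r}$ is a Laplace transform of a positive measure, so $1+h_j$ is log-convex. Therefore the expression minimized in
\[
H=\inf_{\xi\in\R^l}\max_i\Big\{a_{ii}+d_{ii}h_i(p)+\sum_{j\ne i}\big(a_{ij}+d_{ij}(1+h_j(p))\big)e^{\xi_j-\xi_i}\Big\}
\]
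is jointly convex in $(p,\xi)$. Hence $H$ is convex, and likewise $\ul H$.

(ii), (iii) We have $h_j^{n,r}(p)\le E_r(p/\tau)$ and $J_j(r)|B_r\setminus B_{r/2}|\,[\cosh(pr/2\tau)-1]\le E_r(p/\tau)$. So if $E_\rho(p/\tau)$ stays bounded, then $\kappa\ge p$ and $c(r)\ge pr/2$ for $r\le\rho$. The claims on $(h,\kappa,c)$ now follow from Lemma \ref{Escale} and the first assertion of Lemma \ref{sphere}. For $(0,\infty,\infty)$, every smooth periodic $\phi$ is admissible and $H=s(G)$. Integration in $t$ gives $\Lambda\ge\Lambda^-$. Taking for $\phi_t$ a smooth approximation of $s(G)-\int_0^1s(G)\,dt$ with zero time mean gives equality.
\end{proof}

We call a smooth periodic $\psi$ on $\Omega_{3\eta}\times\R$ an \emph{interior test function at level $\lambda$} if, on this set, it satisfies \eqref{jump}, $|\nabla\psi|\le\kappa$, and
\[
-\psi_t+\ul H(x,t,\theta|\nabla\psi|)\le\lambda\qquad\text{for all }\theta\in[0,1).
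\]
Since $\ul H\le H$, such functions exist for every $\lambda>\Lambda$ and all small $\eta$. The next result is a converse.

\begin{proposition}\label{ext}
Assume {\rm(R)}. Suppose that interior test functions at level $\lambda$ exist for all small $\eta$. Then for every $\eps>0$ there is an admissible $\phi$ with $\partial_\nu\phi=0$ and $-\phi_t+H(x,t,|\nabla\phi|)\le\lambda+\eps$, which satisfies \eqref{jump} with $\theta_0c$ in place of $c$ for some $\theta_0\in(0,1)$. In particular, $\Lambda\le\lambda$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We prove a matrix inequality. Put $F(G,D,y)=s(G+D\diag y)$ for $y\in[0,\infty)^l$. Let $(G,D)$ and $(G',D')$ range over a compact set of pairs of nonnegative matrices with positive diagonals. We claim that there are $\theta\in(0,1)$ and $\delta>0$ such that
\begin{equation}\label{mat}
F(G',D',\theta^{3/2}y)\le\theta F(G,D,y)+\eps\qquad\text{for all }y,\ \text{ if }\ |G-G'|+|D-D'|\le\delta .
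\end{equation}
The function $F$ is continuous and homogeneous of degree one in $(G,y)$. It dominates the diagonal entries, so $F\ge(1+|y|)/C$. Dividing by $1+|y|$, we see that
\begin{itemize}[leftmargin=0.7cm]
\item $F(G',D',y)/F(G,D,y)\to1$ as $\delta\to0$, uniformly in $y$;
\item $F(G,D,y/e)/F(G,D,y)\to1/e$ as $|y|\to\infty$, uniformly in $(G,D)$.
\end{itemize}
Fix $M$ such that the second ratio is at most $e^{-3/4}$ for $|y|\ge M$. By Kingman's theorem \cite{Ki}, the spectral radius of a matrix whose entries are log-convex or identically zero is log-convex. Thus $\xi\mapsto\log F(G,D,e^\xi y)$ is convex, and
\[
F(G,D,\theta^{3/2}y)\le\theta^{9/8}F(G,D,y)\qquad\text{for }|y|\ge M,\quad e^{-2/3}\le\theta<1 .
\]
Choose such a $\theta$ with $(1-\theta)F\le\eps/2$ for $|y|\le M$. Then \eqref{mat} holds for small $\delta$.

\textbf{Step 2.} Let $\psi$ be an interior test function with $\eta$ small, and set $\phi(x,t)=\theta\psi(R_\eta x,t)$. Then $\partial_\nu\phi=0$. By (R) and Lemma \ref{retr},
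\[
|\phi(x,t)-\phi(y,t)|\le\theta c(\Gamma_\eta|x-y|)\le\theta^{1/2}c(|x-y|).
\]
We may assume that $\theta'=\theta^{1/4}\Gamma_\eta<1$. Put $p=\theta'|\nabla\psi(R_\eta x,t)|\in\I$. Then $|\nabla\phi|\le\theta^{3/4}p$, so $|\nabla\phi|\in\I$ and $h(|\nabla\phi|)\le\theta^{3/2}h(p)$. For small $\eta$, the pairs $(G,D)(x,t)$ and $(\ul G,\ul D)(R_\eta x,t)$ are within $\delta$. By \eqref{mat},
\[
-\phi_t+H(x,t,|\nabla\phi|)\le\theta\big[-\psi_t(R_\eta x,t)+\ul H(R_\eta x,t,p)\big]+\eps\le\theta\lambda+\eps .
\]
Finally $\theta\lambda\le\lambda$, because $\ul H\ge1$ and the periodicity of $\psi$ give $\lambda\ge1$.
\end{proof}

\section{Asymptotic behavior of the principal spectrum point}

\subsection{Asymptotic behavior away from the critical frequency}

\begin{proof}[Proof of Theorem \ref{T1}]
It suffices to consider sequences with $\mu\to0$ along which $\tau/\tau_*$ tends to $0$ or to $\infty$.

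\textbf{Step 1.} Suppose that $\tau/\tau_*\to0$. Choose a smooth periodic $\phi(t)$ with $-\phi'+\max_xs(G)\le\Lambda^++\eps$. Choose a smooth positive periodic $v$ with $\partial_\nu v=0$ and $Gv\le(s(G)+\eps)v$. For $u=e^{\phi/\tau}v$, Lemma \ref{Neu} gives
\begin{equation}\label{qsmall}
q_j=\frac1{v_j(x,t)}\int_\Omega J_j(x-y)(v_j(y,t)-v_j(x,t))\,dy=O(\mu).
\end{equation}
By \eqref{upper} and Lemma \ref{CW}, $\limsup s(L^n)\le\Lambda^++2\eps$.

Conversely, let $\lambda>\liminf s(L^n)$. Along a subsequence there are supersolutions with $\lambda_n=\lambda$. Drop $Q_j$ in \eqref{main} and pass to the limit. This gives $\ul Gv\le(\lambda+\psi'(t))v$ with $v>0$, so $s(\ul G(x,t))\le\lambda+\psi'(t)$ on $\Omega_{3\eta}\times\R$. Take the supremum in $x$, integrate in $t$, and let $\eta\to0$. We obtain $\Lambda^+\le\lambda$.

\textbf{Step 2.} Suppose that $\tau/\tau_*\to\infty$. Apply \eqref{main} with $\lambda_n=s(L^n)+1/n$ and drop $Q_j$. For each $x\in\bar\Omega$, Lemma \ref{Floq}(ii) applies with $M=\ul G(R_\eta x,\cdot)$ and $v=e^{W(R_\eta x,\cdot)}$. Letting $n\to\infty$ and then $\eta\to0$, we get
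\[
\liminf_n\big[s(L^n)-\max\lambda_G(\cdot;\tau_n)\big]\ge0 .
\]

For the upper bound, take a smooth partition of unity $(\chi_k)$ with $\partial_\nu\chi_k=0$ and points $x_k\in\operatorname{supp}\chi_k$. Let $\xi^k$ be the eigenfunction of Lemma \ref{Floq} at $x_k$, and set $w_i=\sum_k\chi_k\log\xi_i^k$. Then $|w_i-w_j|\le C$. If the partition is fine enough, independently of $\tau$, convexity gives
\[
-\tau\partial_tw_i+\sum_jg_{ij}e^{w_j-w_i}\le\sum_k\chi_k\frac{-\tau(\xi_i^k)'+(G(x,t)\xi^k)_i}{\xi_i^k}\le\max\lambda_G(\cdot;\tau)+\eps .
\]
The spatial Lipschitz and $C^2$ norms of $w_j$ are at most $a=C(1+1/\tau)$, and $a\tau_*\to0$. Write $e^\xi-1=\xi+\Theta(\xi)\le\xi+2(\cosh\xi-1)$ and fix $r>\diam\Omega$. By Lemmas \ref{Neu} and \ref{Escale},
\[
q_j\le Ca\int_{B_r}J_j|z|^2dz+2E_r(a)\le CE_r(a)\to0 .
\]
Hence $s(L^n)\le\max\lambda_G(\cdot;\tau_n)+\eps+o(1)$. The last assertion of (ii) follows from Lemma \ref{Floq}(iii).
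\end{proof}

\subsection{Asymptotic behavior at the critical frequency}

We begin with the lower bound, which does not need (R).

\begin{proposition}\label{lower}
Suppose that $(\tau_n,J^n)$ has characteristics and that $\tau\le C\tau_*$. If $\lambda>\liminf s(L^n)$, then interior test functions at level $\lambda$ exist for all small $\eta$.
\end{proposition}

\begin{proof}
Take supersolutions with $\lambda_n=\lambda$ along a subsequence, and let $\psi,v$ be given by Proposition \ref{moll}. Fix $(x,t)\in\Omega_{3\eta}\times\R$. By \eqref{main}, each $Q_j(x,t)$ is bounded. For $|z|<r\le\eta$,
\[
|\tau\delta_zW_j-\nabla\psi\cdot z|\le(Cr+o(1))|z| .
\]
If $p<|\nabla\psi(x,t)|$, Lemma \ref{sphere} therefore gives $Q_j\ge h_j^{n,r}(p)$ for small $r$ and large $n$. By (C2), $|\nabla\psi|\le\kappa$. By (C1), $\liminf Q_j\ge h_j(\theta|\nabla\psi|)$ for every $\theta<1$. Passing to the limit in \eqref{main}, we find
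\[
\big(\ul G+\ul D\diag h(\theta|\nabla\psi|)\big)v\le(\lambda+\psi_t)v .
\]
Since $v>0$, this yields $-\psi_t+\ul H(x,t,\theta|\nabla\psi|)\le\lambda$.

It remains to prove \eqref{jump}. By Jensen's inequality, \eqref{e1} holds for $W_j$ with $K=\overline{\Omega_{2\eta}}$. Suppose that $\psi(y,t)-\psi(x,t)>c(|x-y|)$ for some $x\ne y$ in $\Omega_{3\eta}$. After moving $y$ slightly towards $x$, we find $\delta>0$ and a continuity point $\rho>|x-y|$ of $c$ with $\psi(y,t)-\psi(x,t)>c(\rho)+3\delta$. Choose $j$ maximizing $J_j(\rho)$. On a fixed neighborhood of $(x,y,t)$, the integrand in \eqref{e1} for $W_j$ is at least
\[
e^{-(c(\rho)+\delta)/\tau}\big[\cosh\big((c(\rho)+2\delta)/\tau\big)-1\big]\to\infty .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion is contained in Lemma \ref{char}. We prove the rest in three steps.

\textbf{Step 1.} We show that $\liminf s(L^n)\ge\Lambda$. Pass to a subsequence that realizes the lower limit and along which $\tau/\tau_*$ is bounded or tends to $\infty$. In the first case, apply Propositions \ref{lower} and \ref{ext}. In the second, $s(L^n)\to\Lambda^-=\Lambda$ by Theorem \ref{T1} and Lemma \ref{char}(ii).

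\textbf{Step 2.} We show that $\limsup s(L^n)\le\Lambda$. Take $\phi$ from Proposition \ref{ext} with $\lambda=\Lambda+\eps$. Approximating the Perron vector, choose a smooth positive periodic $v$ with $\partial_\nu v=0$ and
\[
\big(G+D\diag h(|\nabla\phi|)\big)v\le\big(H(x,t,|\nabla\phi|)+\eps\big)v .
\]
Set $w_j=\phi/\tau+\log v_j$. By \eqref{upper} and Lemma \ref{CW}, it is enough to prove that
\begin{equation}\label{qh}
q_j\le h_j(|\nabla\phi|)+o(1)\qquad\text{uniformly on }\bar\Omega\times\R .
\end{equation}
If $\phi$ does not depend on $x$, this is \eqref{qsmall}. Otherwise $\kappa>0$, and $c>0$ everywhere because $\Omega$ is connected. Fix $p_0$ with $\max|\nabla\phi|<p_0<\kappa$, and a small $r>0$.

Consider first the jumps with $|x-y|\ge r$. We claim that $J_j(x-y)e^{(\phi(y,t)-\phi(x,t))/\tau}\to0$ uniformly there. If not, this quantity stays away from zero along a sequence of points converging to some $(x,y,t)$. By (C3) and the monotonicity of $J_j$, we have $\phi(y,t)-\phi(x,t)\ge c(\rho)$ at every continuity point $\rho<|x-y|$. By left continuity, $c(|x-y|)$ is finite and
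\[
0<c(|x-y|)\le\phi(y,t)-\phi(x,t)\le\theta_0c(|x-y|),
\]
which is absurd. So these jumps contribute at most $o(1)$ to $q_j$.

For $|x-y|<r$, write $e^\xi-1=\xi+\Theta(\xi)$. By Lemma \ref{Neu} and (C1), the linear part is at most
\[
\frac C\tau\int_{B_r}J_j|z|^2dz\le C\tau h_j^{n,r}(p_0)\to0 .
\]
For the $\Theta$-part, apply Lemma \ref{sphere} with $f(z)=\tau\delta_zw_j(x,t)$ if $x+z\in\Omega$, and $f(z)=\nabla\phi(x,t)\cdot z$ otherwise. This bounds it by $h_j^{n,r}(|\nabla\phi|+C(r+\tau))$. The convergence in (C1) is uniform on $[0,p_0]$, since the functions are monotone and $h_j$ is continuous. Letting $n\to\infty$ and then $r\to0$ proves \eqref{qh}.

\textbf{Step 3.} We show that $\Lambda$ equals the supremum $\Lambda'$ over closed itineraries. Let $\phi$ be admissible with $-\phi_t+H\le\lambda$. During a motion, $\frac d{dt}\phi(\gamma(t),t)\ge H-\lambda-|\nabla\phi||\gamma'|\ge P-\lambda$. At a jump, $\phi$ decreases by at most the cost of the jump. Summing along a closed itinerary gives $\mathcal A(\gamma)\le\lambda T(\gamma)$. Hence $\Lambda'\le\Lambda$.

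Resting itineraries give $\Lambda'\ge\Lambda^-$, which settles the case $(h,\kappa,c)=(0,\infty,\infty)$. We exclude this case. If $h\equiv0$, then $P=s(G)-\kappa|v|$, with the convention $\infty\cdot0=0$. If $h\not\equiv0$, then $H\ge|h(p)|/C$, and $|h(p)|/p^2$ is nondecreasing. For bounded $v$, the infimum defining $P$ may then be restricted to a set on which $p$ and $h(p)$ are bounded. Thus $P(\cdot,\cdot,v)$ is continuous or identically $-\infty$. Moreover, either $P$ is bounded for bounded $v$, or short jumps have finite cost. In both cases any two points of $\Omega$ can be joined, in any prescribed time between $1$ and $2$, with payoff at least $-C$. So every itinerary can be closed at bounded loss, and
\[
U(x,t)=\sup\{\mathcal A(\gamma)-\Lambda'T(\gamma):\gamma\text{ ends at }x\text{ at time }t\}
\]
is bounded and periodic. It is lower semicontinuous, since small translates of an itinerary are itineraries. Appending a jump shows that $U$ satisfies \eqref{jump} in $\Omega$, and so does $\psi=\zeta*U$ in $\Omega_{3\eta}$. Appending a short motion, convolving and differentiating gives
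\[
\psi_t+v\cdot\nabla\psi\ge\ul P(x,t,v)-\Lambda'\qquad\text{on }\Omega_{3\eta}\times\R,\ \text{ for all }v\in\R^N .
\]
If $\kappa<\infty$, then $\ul P\ge-\kappa|v|$, and so $|\nabla\psi|\le\kappa$. Let $p=\theta|\nabla\psi|$ with $\theta<1$. Take $v$ opposite to $\nabla\psi$, with $|v|$ equal to the right derivative of $\ul H$ at $p$; take $v=0$ if $\nabla\psi=0$. By convexity, $\ul P(x,t,v)=\ul H(x,t,p)-p|v|$. Hence $\psi_t\ge\ul H(x,t,p)-\Lambda'$. Thus $\psi$ is an interior test function at level $\Lambda'$, and Proposition \ref{ext} gives $\Lambda\le\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T1} there are $C,\bar\tau$ such that, for small $\mu$, we have $s(L)>\ell$ if $\tau\le\tau_*/C$ and $s(L)<\ell$ if $C\tau_*\le\tau\le\bar\tau$. This gives the bounds on $\tau_\ell$.

Suppose that the second assertion fails for some $\eps$. Then there are $J^n$ with $\mu\to0$ and frequencies $\tau_n,\tau_n'$ comparable to $\tau_*(J^n)$, with $\tau_n'/\tau_n\to\alpha>1$, such that $s(L)\le\ell$ at $\tau_n$ and $s(L)\ge\ell$ at $\tau_n'$. We may assume that $(\tau_n,J^n)$ has characteristics $(h,\kappa,c)$. Then $(\tau_n',J^n)$ has characteristics $(h(\cdot/\alpha),\alpha\kappa,\alpha c)$. Theorem \ref{T2} gives
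\begin{equation}\label{two}
\inf_\phi\max\{-\phi_t+H(|\nabla\phi|)\}\le\ell\le\inf_\phi\max\{-\alpha\phi_t+H(|\nabla\phi|)\},
\end{equation}
where both infima run over the convex set of functions admissible for $(h,\kappa,c)$.

Since $\ell>\Lambda^-$, there are $\eps_0>0$ and a smooth periodic $\phi^0$ with $-\phi^0_t+H(0)\le\ell-\eps_0$. For small $\delta>0$, take an admissible $\phi$ with $-\phi_t+H(|\nabla\phi|)\le\ell+\delta^2$. Put $\theta=(1-\delta)/\alpha$ and
\[
\tilde\phi=\frac{(1-\delta)\phi+\delta\phi^0}\alpha=\theta\phi+(1-\theta)\phi^1,\qquad\phi^1=\frac{\delta\phi^0}{\alpha(1-\theta)} .
\]
As $|\nabla\phi^1|=O(\delta)$, Lemma \ref{char}(iii) shows that $\phi^1$, and hence $\tilde\phi$, is admissible. Also $H(|\nabla\phi^1|)=H(0)+O(\delta^2)$, since $h(p)=O(p^2)$ and the Perron root of $G$ is simple. Using convexity, $\theta\le1-\delta$ and $H(|\nabla\phi|)\ge H(0)$, we get
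\[
H(|\nabla\tilde\phi|)\le(1-\delta)H(|\nabla\phi|)+\delta H(0)+O(\delta^2).
\]
Therefore $-\alpha\tilde\phi_t+H(|\nabla\tilde\phi|)\le\ell-\delta\eps_0+O(\delta^2)$. This contradicts \eqref{two} for small $\delta$.
\end{proof}

\subsection{Asymptotic behavior with respect to dispersal range}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $\beta=1-m/2$. In Steps 1 and 2, $\sigma_n\to0$ and $\tau_n>0$ are arbitrary sequences, and we may pass to subsequences.

\textbf{Step 1.} Let $m=2$ and $\tau_n\to\tau_\infty\in[0,\infty]$. We show that $s(L^n)$ has a limit that depends on the sequences only through $\tau_\infty$. For fixed $\tau$ and compactly supported kernels, compare \cite{SX,WLSV}. Let $\mathcal E(t)=\diag(b_id_{ii})\Delta+A$ with zero boundary values.

Suppose first that $0<\tau_\infty<\infty$, and let $(\lambda,\varphi)$ be the principal eigenpair of $\mathcal T=-\tau_\infty\partial_t+\mathcal E$. Given $\eps>0$, set $w^+=(\lambda+\eps-\mathcal T)^{-1}\mathbf 1$. By Hopf's lemma there is $M$ with $M\varphi\ge2w^+$. Set $w^-=M\varphi-w^+$. Both functions are positive in $\Omega$ and vanish on $\partial\Omega$, and
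\begin{equation}\label{wpm}
(\mathcal T-\lambda-\eps)w^+\le-\mathbf 1,\qquad(\mathcal T-\lambda+\eps)w^-\ge\mathbf 1 .
\end{equation}
By Schauder theory they extend to periodic $C^{2,1}$ functions with compact support in $x$. For any such function $w$, finiteness of the second moments gives $\int_{\R^N}J_j\,\delta_zw\,dz\to b_j\Delta w$ uniformly. It also gives $\int_{|z|>r}J_j\to0$ for each $r>0$.

Put $u^\pm=w^\pm\pm\delta\mathbf 1$ with $\delta>0$ small. In a neighborhood of $\partial\Omega$ we have $u^+>0>u^-$. So restricting the integrals to $\Omega$ can, up to $o(1)$, only lower them for $u^+$ and only raise them for $u^-$. By \eqref{wpm}, for large $n$,
\[
L^n[u^+]\le(\lambda+\eps)u^+,\qquad L^n[u^-]\ge(\lambda-\eps)u^- .
\]
Lemma \ref{CW} shows that $s(L^n)\to\lambda$.

If $\tau_\infty=\infty$, construct $w^\pm(x)$ in the same way for the elliptic operator $\bar{\mathcal E}=\int_0^1\mathcal E(t)\,dt$. Add $f^\pm/\tau_n$ to $u^\pm$, where $f^\pm$ is smooth and periodic with $|f^\pm_t-(\mathcal E-\bar{\mathcal E})w^\pm|\le\frac12$. The limit is then the principal eigenvalue of $\bar{\mathcal E}$.

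If $\tau_\infty=0$, let $\lambda(t)$ be the principal eigenvalue of $\mathcal E(t)$, which is continuous in $t$, and let $\bar\lambda$ be its mean. The functions $w^\pm$ constructed for $\mathcal E(t_0)$ satisfy \eqref{wpm} for $\mathcal E(t)$ and $\lambda(t)$, with $\frac12\mathbf 1$ in place of $\mathbf 1$, when $t$ is near $t_0$. Glue finitely many of them by a periodic partition of unity in $t$, and multiply $u^\pm$ by $\exp\big(\tau_n^{-1}\int_0^t(\lambda-\bar\lambda)\big)$. The limit is then $\bar\lambda$.

For $m=2$ the eigenvalue $\loc$ does not depend on $\sigma$, and we have shown that $s(L)\to\loc(\tau)$ at each fixed $\tau$. So $\loc(\tau_n)$ is within $1/n$ of the value of $s(L)$ at $(\tau_n,\sigma_n')$ for some $\sigma_n'\to0$. It therefore has the same limit as $s(L^n)$. This proves (a) for $m=2$.

\textbf{Step 2.} Let $m<2$, so that $\mu\le C\sigma^{2\beta}\to0$. We first replace $\loc$ by a nonlocal spectrum point. Fix compactly supported probability densities $\tilde k_j$ satisfying (H3), with the same constants $b_j$. By Step 1, applied for each fixed $n$, there are $\rho_n=o(\sigma_n^\beta)$ such that the kernels $\tilde J_j^n=\sigma_n^{2\beta}\rho_n^{-2}\tilde k_{j,\rho_n}$ give
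\[
|s(\tilde L^n)-\loc(\tau_n,\sigma_n)|\le1/n .
\]
By Taylor's formula, $\tau_*(\tilde J^n)$ is comparable to $\sigma_n^\beta$. If $\tau_n/\sigma_n^\beta\to\theta\in(0,\infty)$, the characteristics of $(\tau_n,\tilde J^n)$ are
\begin{equation}\label{gauss}
h_j(p)=b_jp^2/\theta^2,\qquad\kappa=\infty,\qquad c\equiv\infty,
\end{equation}
and they satisfy (R).

Now assume (b). For $|y|<r/\sigma$ we have $\sigma^{m/2}|y|\le r^{1-\beta}|y|^\beta$, and therefore
\begin{equation}\label{dom}
\sigma^{-m}\big[\cosh(p\sigma^{m/2}|y|)-1\big]\le p^2|y|^2\exp\big(pr^{1-\beta}|y|^\beta\big).
\end{equation}
By (b), the right side is integrable against $k_j$. Since $m>0$, dominated convergence gives
\[
E_r(p/\sigma^\beta)\to Np^2\sum_jb_j,\qquad\int_{B_r}J_j\big[\cosh(pz_1/\sigma^\beta)-1\big]dz\to b_jp^2 .
\]
Condition (b) also gives $-\sigma^\beta\log J_j(r)\to\infty$. Hence $\tau_*(J^n)$ is comparable to $\sigma_n^\beta$, and $(\tau_n,J^n)$ has the characteristics \eqref{gauss} if $\tau_n/\sigma_n^\beta\to\theta\in(0,\infty)$. In that case Theorem \ref{T2} gives $s(L^n)-s(\tilde L^n)\to0$. If $\tau_n/\sigma_n^\beta$ tends to $0$ or $\infty$, Theorem \ref{T1} gives the same. This proves (a).

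\textbf{Step 3.} Suppose that (b) fails. Then $m<2$. We may assume that $B_{2\rho}\subset\Omega$. Let $\bar d=\max b_id_{ii}$, let $M$ be a large integer, and put
\[
\phi=\frac{\rho M}{\bar d}\,x_1\sin(2\pi Mt),\qquad f=\phi_t-\bar d\,|\nabla\phi|^2,\qquad A=A_0+f\,{\rm Id}.
\]
Here $A_0$ is a fixed irreducible cooperative matrix with zero row sums. Take $\tau=\sigma^\beta$. For the characteristics \eqref{gauss} with $\theta=1$ we have $H\le f+\bar dp^2$. Testing with $\phi$ gives $\lim_{\sigma\to0}\loc(\sigma^\beta,\sigma)\le0$.

With $\mathbf e=(1,0,\dots,0)$, consider the periodic paths
\[
\gamma_1(t)=\rho\cos(2\pi Mt)\,\mathbf e,\qquad\gamma_2(t)=\rho\operatorname{sign}(\cos(2\pi Mt))\,\mathbf e .
\]
Along either path, $\int_0^1f(\gamma(t),t)\,dt\ge(\pi-1)\rho^2M^2/\bar d$.

If $m=0$, let $\sigma_n\to0$ be arbitrary. Otherwise there are $j$, $C_0$ and $R_n\to\infty$ with $k_j(R_n)\ge\exp(-C_0R_n^\beta)$, and we take $\sigma_n=3\rho/R_n$. Pass to a subsequence that has characteristics and along which $s(L^n)$ has a limit. Since $E_1(a)\ge a^2\sigma^{2\beta}/C$, we have $\tau\le C\tau_*$. Let $\lambda>\lim s(L^n)$. Proposition \ref{lower} gives an interior test function $\psi$ at level $\lambda$, with $\eta$ as small as we wish. Because $\ul H$ dominates the first diagonal entry,
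\[
\psi_t+\lambda\ge f-C+h_1(\theta|\nabla\psi|)/C\qquad(0\le\theta<1).
\]
Here and below, $C$ does not depend on $M$.

If $m=0$, then $\cosh\xi-1\ge\xi^4/24$ gives $h_1(p)\ge p^4/C$. By Young's inequality, $\frac d{dt}\psi(\gamma_1(t),t)\ge f-\lambda-C-C|\gamma_1'|^{4/3}$. If $m>0$, then $c(2\rho)\le C_0(3\rho)^\beta$. So $\psi$ decreases by at most $C$ at each of the $2M$ jumps of $\gamma_2$, while $\psi_t\ge f-\lambda-C$ between them. In both cases, integration over one period gives
\[
\lambda\ge(\pi-1)\rho^2M^2/\bar d-CM^{4/3}.
\]
For large $M$ we thus have $\lim s(L^n)\ge2K+2$. Replacing $A$ by $A-(K+1){\rm Id}$ proves the last assertion of the theorem and shows that (a) fails.
\end{proof}

\section{Applications}

\subsection{Standard dispersal kernels}\label{S41}

Let $J$ be given by \eqref{scal} with $0\le m<2$, where $m=0$ if the coupling is strong. Put $\beta=1-m/2$, $k=\max_jk_j$ and $\hat h_j(p)=\int k_j(y)[\cosh(py_1)-1]\,dy$. We say that the tail exponent is $\alpha$ if $-\log k(R)\sim R^\alpha$, and that $\alpha=\infty$ if $k$ has compact support.

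\begin{corollary}\label{table}
Fix $\theta>0$ and let $\sigma\to0$. In each case below, the frequency shown is comparable to $\tau_*$, and in every smooth domain $s(L)$ converges to the critical value of the characteristics shown.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c|c|c}
&\text{kernel}&\tau&h_j(p)&\kappa&c(r)\\\hline
1&\alpha>\beta,\ m>0&\theta\sigma^\beta&b_jp^2/\theta^2&\infty&\infty\\
2&\alpha>1,\ m=0&\theta\sigma&\hat h_j(p/\theta)&\infty&\infty\\
3&\alpha=1,\ m=0&\theta\sigma&\hat h_j(p/\theta)&\theta&\theta r\\
4&\alpha=\beta,\ m>0&\theta\sigma^\beta&b_jp^2/\theta^2&\infty&\theta r^\alpha\\
5&0<\alpha<\beta&\theta\sigma^\alpha&0&\infty&\theta r^\alpha\\
6&k(R)=R^{-N-q+o(1)},\ q>m&\theta/|\log\sigma|&0&\infty&\theta(q-m)\\
7&J_j=d\,k_{j,\sigma},\ d\to0,\ \operatorname{supp}k=\overline{B_1}&\theta\sigma/|\log d|&0&\theta&\infty
\end{array}
\]
In Case 7 the coupling is weak, and the rate $d$ replaces $\sigma^{-m}$.
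\end{corollary}

\begin{proof}
The column $c$ is read off from (C3), and it satisfies (R). Case 1 was treated in the proof of Theorem \ref{T4}. The bound \eqref{dom} also covers Case 4, because (C1) involves only small $r$. Cases 2 and 3 follow by monotone convergence; in Case 3, $\sum_j\hat h_j$ is finite on $[0,1)$ and infinite on $(1,\infty)$. In Case 5, the argument for \eqref{dom} with $\alpha$ in place of $\beta$ gives $h_j^{n,r}(p)\le C\sigma^{2(\beta-\alpha)}$ for small $r$. In Case 6, $\mu\le C\sigma^\delta$ for some $\delta>0$, and so $h_j^{n,r}(p)\le(p/\tau)^2\sigma^{-pr/\theta}\mu\to0$ for small $r$. In Case 7, $\sum_jh_j^{n,r}(p)=d^{1-p/\theta+o(1)}$ for $p>0$. Theorem \ref{T2} gives the limits, and Lemma \ref{char}(ii), (iii) shows that $\tau$ is comparable to $\tau_*$.
\end{proof}

Only Case 1 has the Hamiltonian and the continuous migration paths of the local theory \cite{LL,Liu}. In Case 4 diffusion and long jumps compete. In Cases 5 and 6 the population follows the seasons by jumps alone. In Case 7 it pays $\theta$ per unit length traveled, whatever its speed. Note that the heaviest tail among the components selects the case for the whole system.

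\subsection{Stem cell model}

The linear multigenotype regeneration model of \cite[Section 4.2]{WLSV}, with inheritance kernels of range $\sigma$, reads
\[
\tau\partial_tQ_i=\sum_{j=1}^l\pi_{ij}r_j(x,t)\int_\Omega k_{j,\sigma}(x-y)Q_j(y,t)\,dy-\big(r_i(x,t)+\rho_i(x,t)\big)Q_i .
\]
Here $x$ is the epigenetic state. The proliferation rates $r_i$ and removal rates $\rho_i$ are positive, smooth and periodic, and $(\pi_{ij})$ is a nonnegative irreducible matrix with positive diagonal. This is the strongly coupled case of \eqref{op}, with $D=(\pi_{ij}r_j)$ and $G=D-\diag(r_i+\rho_i)$. By \cite[Theorem 4.8]{WLSV}, nontrivial nonnegative solutions grow without bound if $s(L)>0$ and tend to zero if $s(L)<0$. Theorem \ref{T3} with $\ell=0$ and Corollary \ref{table} give the following.

\begin{corollary}
Let $\Omega$ be convex and $\Lambda^-<0<\Lambda^+$. There are $\bar\tau>0$ and $\tau_0(\sigma)>0$ such that, for every $\eps>0$ and all small $\sigma$, the population grows without bound if $\tau<\tau_0(\sigma)$ and dies out if $(1+\eps)\tau_0(\sigma)\le\tau\le\bar\tau$. The threshold period $1/\tau_0(\sigma)$ is of order $\sigma^{-\min\{\alpha,1\}}$ if the tail exponent is $\alpha\in(0,\infty]$. It is of order $|\log\sigma|$ if the heaviest tail is algebraic, as in Case 6.
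\end{corollary}

\begin{thebibliography}{99}
\bibitem{BS} X. Bao and W. Shen, Criteria for the existence of principal eigenvalues of time periodic cooperative linear systems with nonlocal dispersal, Proc. Amer. Math. Soc. 145 (2017), 2881--2894.
\bibitem{BBRZ} M. Bazhba, J. Blanchet, C.-H. Rhee and B. Zwart, Sample-path large deviations for L\'evy processes and random walks with Weibull increments, arXiv:1710.04013.
\bibitem{BLSS} M. Bena\"im, C. Lobry, T. Sari and \'E. Strickler, Untangling the role of temporal and spatial variations in persistence of populations, Theor. Popul. Biol. 154 (2023).
\bibitem{BCV} H. Berestycki, J. Coville and H.-H. Vo, On the definition and the properties of the principal eigenvalue of some nonlocal operators, J. Funct. Anal. 271 (2016).
\bibitem{BC} C. Br\"andle and E. Chasseigne, Large deviation estimates for some nonlocal equations. General bounds and applications, Trans. Amer. Math. Soc. 365 (2013).
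\bibitem{CIPP} G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain, Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values, Geom. Funct. Anal. 8 (1998).
\bibitem{Co} J. Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, J. Differential Equations 249 (2010).
\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, Local behavior of fractional $p$-minimizers, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).
\bibitem{EL} P. Eichelsbacher and M. L\"owe, Moderate deviations for i.i.d. random variables, ESAIM Probab. Stat. 7 (2003), 209--218.
\bibitem{FLRX} Y.-X. Feng, W.-T. Li, S. Ruan and M.-Z. Xin, Principal spectral theory of time-periodic nonlocal dispersal cooperative systems and applications, SIAM J. Math. Anal. 56 (2024).
\bibitem{HMMV} V. Hutson, S. Martinez, K. Mischaikow and G. T. Vickers, The evolution of dispersal, J. Math. Biol. 47 (2003).
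\bibitem{HSV} V. Hutson, W. Shen and G. T. Vickers, Estimates for the principal spectrum point for certain time-dependent parabolic operators, Proc. Amer. Math. Soc. 129 (2001).
\bibitem{Je} A. Jeddi, Probabilistic large deviations approach to obstacle Hamilton--Jacobi equations, arXiv:2610.24724.
\bibitem{Ka} G. Katriel, Dispersal-induced growth in a time-periodic environment, J. Math. Biol. 85 (2022).
\bibitem{Ki} J. F. C. Kingman, A convexity property of positive matrices, Quart. J. Math. 12 (1961).
\bibitem{Liu} S. Liu, On principal eigenvalues of linear time-periodic parabolic systems: symmetric mutation case, arXiv:2501.08630.
\bibitem{LL} S. Liu and Y. Lou, Classifying the level set of principal eigenvalue for time-periodic parabolic operators and applications, J. Funct. Anal. 282 (2022).
\bibitem{PR} A. Piatnitski and V. Rybalko, Homogenization of nonlocal spectral problems, preprint (2024).
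\bibitem{Po} A. C. Ponce, An estimate in the spirit of Poincar\'e's inequality, J. Eur. Math. Soc. 6 (2004).
\bibitem{RS} N. Rawal and W. Shen, Criteria for the existence and lower bounds of principal eigenvalues of time periodic nonlocal dispersal operators and applications, J. Dynam. Differential Equations 24 (2012).
\bibitem{SX} W. Shen and X. Xie, Approximations of random dispersal operators/equations by nonlocal dispersal operators/equations, J. Differential Equations 259 (2015).
\bibitem{SV} Z. Shen and H.-H. Vo, Nonlocal dispersal equations in time-periodic media: principal spectral theory, limiting properties and long-time dynamics, J. Differential Equations 267 (2019), 1423--1466.
\bibitem{SLLY} Y.-H. Su, W.-T. Li, Y. Lou and F.-Y. Yang, The generalised principal eigenvalue of time-periodic nonlocal dispersal operators and applications, J. Differential Equations 269 (2020).
\bibitem{VX} H.-H. Vo and M.-Z. Xin, Generalized principal eigenvalues of spatially periodic nonlocal operators with applications to noncooperative KPP systems, arXiv:2611.01667.
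\bibitem{WLSV} H. Wu, W.-T. Li, J.-W. Sun and H.-H. Vo, Principal spectral theory and asymptotic analysis for time-periodic cooperative systems with temporally nonlocal dispersal, arXiv:2602.09436.
\end{thebibliography}

\end{document}
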